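\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}
\newcommand{\SL}{\mathrm{SL}(2,\R)}\newcommand{\rd}{\mathrm d}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}\DeclareMathOperator{\sgn}{sgn}

\title{Quantum Cosmology as an Exactly Solvable CFT$_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Flat FLRW cosmology with a massless scalar field is invariant under M\"obius transformations of proper time. Its description as a CFT$_1$ has so far rested on the two-point function of a non-primary operator in a non-invariant state. We construct the primary operators and all their correlators, at any non-zero scalar momentum. At complex proper time the inverse volume is a Hilbert--Schmidt primary of dimension one. It belongs to a family of vertex operators which exhausts the bounded holomorphic primaries. Their trace correlators are finite, conformally covariant, positive and crossing symmetric whenever the total dimension exceeds one. We compute the two- and three-point functions and prove a convergent operator product expansion. For the inverse volume we give every $n$-point function, evaluate the four-point functions in closed form, and decompose them explicitly in both channels. Expectation values in solutions of the Wheeler--DeWitt equation are conformal correlators with one more insertion at infinity.
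\end{abstract}

\section{Introduction}

Conformal symmetry is useful in quantum gravity because it turns dynamical questions into algebraic ones. To exploit it, one needs more than an algebra of charges. One needs primary operators, an invariant way of averaging their products, and correlators which obey crossing. Homogeneous cosmology is simple enough that one may hope to derive all of these from the Einstein equations.

Ben Achour and Livine \cite{BL} showed that flat FLRW cosmology with a massless scalar field is invariant under $\SL$ acting on proper time. The charges are the extrinsic curvature, the volume and the Hamiltonian constraint, which form the CVH algebra of \cite{CVH}. The model maps onto the conformal mechanics of de Alfaro, Fubini and Furlan (dAFF) \cite{dAFF}. At the quantum level they obtained a two-point function decaying as $1/\tau$ and proposed to regard the theory as a CFT$_1$. As they stress, their operator is not primary and their vacuum is not invariant. They considered true primaries to be unavailable and left higher correlators open. This raises two questions:
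\begin{itemize}
\item Does quantum cosmology contain true primary operators with finite, conformally covariant correlators of every order?
\item If so, can one compute the CFT data and solve the crossing equations?
\end{itemize}

The symmetry itself has since been extended considerably. It now covers larger algebras \cite{so32,Schr}, a cosmological constant and spatial curvature \cite{Lambda,Kodama}, Bianchi models \cite{GLS} and several scalar fields \cite{gauge}. Related hidden symmetries of scalar potentials are classified in \cite{CH}. Much less is known about correlators. For the repulsive dAFF model, functions of up to four points were obtained in \cite{CJPS,JP}, again from non-primary operators and a non-invariant state. The $n$-point Ward identities were studied in \cite{DMY}. Cosmology corresponds to the attractive model, whose unitary quantization is described in \cite{And,AS}. To our knowledge both questions have remained open.

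We answer both positively. The starting point is that the volume of a universe with non-zero scalar momentum $\pi_\phi$ vanishes only at real proper times. At complex time it remains invertible after quantization, and its inverse is Hilbert--Schmidt. For every $\pi_\phi\neq0$ and every irreducible unitary quantization of the CVH algebra with the Casimir of \cite{BL}, we obtain the following results.
\begin{itemize}
\item The bounded holomorphic primaries are classified. They are the vertex operators \eqref{weights}, which quantize $v^{-\Delta}e^{ik\kappa\phi}$ with $\Delta\ge0$. Those with $\Delta>0$ have no analogue on the Hilbert space of the repulsive model.
\item Their trace correlators are finite, covariant, cyclic and positive for total dimension larger than one. The two- and three-point functions are \eqref{two} and \eqref{three}, and the operator product expansion (OPE) \eqref{OPE} converges in norm.
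\item The inverse volume has the four-point functions \eqref{G1} and \eqref{G2} and the $n$-point functions \eqref{npoint}. Equations \eqref{discrete} and \eqref{waves} solve the crossing equations with explicit positive data.
\item Wheeler--DeWitt (WdW) expectation values of $n$ primaries are conformal $(n+1)$-point functions. In particular the $1/\tau$ law of \cite{BL} holds for a true primary, with the coefficient given in \eqref{onshell2}.
\end{itemize}
The trace is not normalizable and the energy is not bounded below. We will see that both features are forced on a single universe, and that third quantization removes the first.

Several ingredients are known. The occurrence of discrete series in products of principal series, which underlies our primaries, is classical \cite{Repka,GKR}. Within a single representation and for integer dimensions, products of holomorphic fields are governed by Rankin--Cohen brackets \cite{UU,CMZ,vDP}. An invariant mixed state is mentioned in \cite{dAFF,BL}.\footnote{We also recall an operator-space treatment of invariant states in the repulsive model by R.~de Le\'on Ard\'on, for which we cannot supply a precise reference.} Our crossing equations are of the type used for hyperbolic surfaces and de Sitter space \cite{KMP,HPV}. Maz\'a\v{c} \cite{Mazac} recently described Liouville boundary conditions by the operators on a principal series of a quantum group, equipped with an invariant weight. This is the closest precedent for our use of the trace. What we add is the realization of this structure by cosmological observables, the exact correlators mixing holomorphic and antiholomorphic fields, their crossing data, and the relation to the WdW constraint.

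Section \ref{sec2} recalls the symmetry and its unitary quantization. Section \ref{sec3} constructs the primaries, their correlators and the OPE. Section \ref{sec4} computes the higher correlators of the inverse volume and solves crossing. Appendix \ref{appA} includes a cosmological constant and anisotropies, and appendix \ref{appB} states the classical identities that we use.

\section{$\SL$ symmetry of FLRW cosmology}\label{sec2}

This section reviews known material and fixes the notation. We write $\C_\pm$ for the upper and lower half-planes, $z_{ij}=z_i-z_j$, and $(a)_n=\Gamma(a+n)/\Gamma(a)$. The symbol $(a\pm b)_n$ stands for $(a+b)_n(a-b)_n$.

\subsection{The CVH algebra and complex proper time}

Let $v$ be the volume and $b$ its conjugate variable, with $\{b,v\}=\{\phi,\pi_\phi\}=1$ and $\kappa^2=12\pi G$. The scalar constraint and the dilatation generator are
\begin{equation}
\cH=\frac{\pi_\phi^2}{2v}-\frac{\kappa^2}{2}vb^2\,,\qquad \cC=vb\,.
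\end{equation}
We set $V=2v/\kappa^2$ and $s=\pi_\phi/\kappa$, and we assume $s\ne0$ throughout. The flow of $\cH$ in proper time gives \cite{BL}
\begin{equation}\label{Vtau}
V(\tau)=V+2\tau\,\cC-\tau^2\,\cH\,,\qquad \cC^2+V\cH=s^2\,.
\end{equation}
Under M\"obius transformations, $V$ has dimension $-1$ and $\phi$ has dimension $0$. The velocity of the scalar field,
\begin{equation}
J=\kappa\dot\phi=\frac{2s}{V}\,,
\end{equation}
therefore has dimension one. It diverges at the singularity. However, the second equation in \eqref{Vtau} says that $V(\tau)$ has positive discriminant, so $J(z)$ is regular for every non-real $z$.

\subsection{Unitary quantization}

At fixed $s$, the WdW operators of \cite{BL} are
\begin{equation}\label{WdW}
V\,,\qquad \cC=i\big(V\partial_V+\tfrac12\big)\,,\qquad \cH=V\partial_V^2+\partial_V+\frac{s^2}{V}\,,
\end{equation}
with Casimir $-s^2-\frac14$. The irreducible unitary representations of the universal cover of $\SL$ with this Casimir are the principal series $\cP_{s,\mu}$, labelled by $\mu\in\R/\Z$ \cite{Puk}. They act on $L^2(\R,\rd x)$ by M\"obius transformations of densities of weight $h=\frac12+is$. The generators are collected in
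\begin{equation}\label{Vx}
V(z)=V+2z\,\cC-z^2\cH=-i\big[(x-z)^2\partial_x+2h(x-z)\big]\,.
\end{equation}
An orthonormal basis is
\begin{equation}\label{basis}
e_m(x)=\pi^{-1/2}(1+x^2)^{-h}e^{2im\arctan x}\,,\qquad m\in\mu+\Z\,.
\end{equation}
Smooth vectors are those with rapidly decreasing coefficients, and all identities involving generators are understood on them. They obey
\begin{equation}\label{bc}
\lim_{x\to+\infty}|x|^{2h}\psi(x)=e^{2\pi i\mu}\lim_{x\to-\infty}|x|^{2h}\psi(x)\,.
\end{equation}

To recover \eqref{WdW}, conjugate by the inversion $x\mapsto-1/x$. This turns \eqref{Vx} into $-i[(1+zx)^2\partial_x+2hz(1+zx)]$. The unitary transform
\begin{equation}\label{Fourier}
\psi(x)=\int_\R\frac{\rd V}{\sqrt{2\pi}}\,e^{iVx}\,|V|^{is}\,\Psi(V)
\end{equation}
then gives exactly \eqref{WdW} away from $V=0$. Both $V$ and $\cH=i\partial_x$ have spectrum $\R$. A unitary representation with this Casimir thus cannot have positive volume or positive energy, as is known for conformal mechanics \cite{And,AS}. One has to keep both orientations of space, and $\mu$ specifies how they are joined at $V=0$.

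We will often use the disc coordinate $\zeta=(i-z)/(i+z)$, for which $z\in\C_+$ means $|\zeta|<1$. Acting on \eqref{basis} one finds
\begin{gather}
V(z)=\tfrac12(z+i)^2\big(L_+-2\zeta L_0+\zeta^2L_-\big)\,,\label{VL}\\
L_0e_m=m\,e_m\,,\qquad L_\pm e_m=(m\pm h)\,e_{m\pm1}\,.\label{L}
\end{gather}

\section{Quantum cosmology and CFT correlators}\label{sec3}

We first determine the primary operators and identify the inverse volume among them. We then define their correlators, compute the OPE, and impose the WdW constraint.

\subsection{Primary operators}

By a primary of real dimension $\Delta$ we mean a holomorphic family of bounded operators $\cO(z):\cP_{s,\mu}\to\cP_{s',\mu'}$, with $z\in\C_+$, such that
\begin{equation}\label{primary}
U'(g)\,\cO(z)\,U(g)^{-1}=g'(z)^\Delta\,\cO(gz)
\end{equation}
for every group element $g$. The power is defined by continuity on the universal cover. Writing $\cO(z)=2^\Delta(z+i)^{-2\Delta}o(\zeta)$, the infinitesimal form of \eqref{primary} is
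\begin{equation}\label{Ward}
[L_-,o]=-\partial_\zeta o\,,\qquad [L_0,o]=-(\zeta\partial_\zeta+\Delta)o\,,\qquad [L_+,o]=-(\zeta^2\partial_\zeta+2\Delta\zeta)o\,.
\end{equation}

We claim that \emph{a non-zero primary exists if and only if $\Delta\geq0$ and $\mu'=\mu-\Delta$ modulo $1$, and that it is then unique up to a factor.}

Expand $o(\zeta)=\sum_lo_l\zeta^l$. At $\zeta=0$, equations \eqref{Ward} give $[L_0,o_0]=-\Delta o_0$ and $[L_+,o_0]=0$. The first forces $\mu'=\mu-\Delta$ and $o_0e_m=c_me'_{m-\Delta}$. The second reads $(m+h)c_{m+1}=(m-\Delta+h')c_m$. Neither factor vanishes, since $s,s'\ne0$. Up to normalization,
\begin{equation}\label{weights}
o_0\,e_m=c_m\,e'_{m-\Delta}\,,\qquad c_m=\frac{\Gamma(m-\Delta+h')}{\Gamma(m+h)}\,.
\end{equation}
By the Stirling and reflection formulas, $|c_m|$ lies between two positive multiples of $(1+|m|)^{-\Delta}$. So $o_0$ is bounded exactly when $\Delta\ge0$. It belongs to the Schatten class $S_p$, with norm $\|A\|_p=(\Tr|A|^p)^{1/p}$, exactly when $p\Delta>1$. Uniqueness follows because the group is transitive on $\C_+$.

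Conversely, start from \eqref{weights} and define $\cO(gi)=g'(i)^{-\Delta}U'(g)\cO(i)U(g)^{-1}$. The relation with $L_0$ makes this depend only on the point $gi$. Matrix elements between smooth vectors are smooth in $g$. The generator $L_+$ corresponds to the vector field $(x-i)^2\partial_x$, so the left-invariant derivative along it annihilates $gi$ and $g'(i)$, but not $\overline{gi}$. Hence $[L_+,o_0]=0$ is the Cauchy--Riemann equation for these matrix elements. The family is locally bounded, so it is holomorphic in norm. This proves the claim.

There is a closed formula for the whole family. Let $We_m=e_{m-1}$ and $\sigma=s+s'$. Then
\begin{equation}\label{explicit}
o(\zeta)=(1-\zeta W)^{-\Delta-i\sigma}\;o_0\;(1-\zeta W)^{-\Delta+i\sigma}\,.
\end{equation}
Indeed, \eqref{L} and the recursion for $c_m$ give
\[
[L_-,W]=-W^2\,,\qquad -[L_-,o_0]=(\Delta+i\sigma)Wo_0+(\Delta-i\sigma)o_0W\,.
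\]
The right side of \eqref{explicit} therefore obeys the first equation in \eqref{Ward}, which determines all Taylor coefficients from $o_0$. In particular each $o_l$ is a weighted shift, and $\|o_l\|_p$ grows at most polynomially in $l$ when $p\Delta>1$.

We denote this primary by $\cO_{\Delta,k}$, with $k=s'-s$. It commutes with $V(z)$ and shifts $\pi_\phi$ by $\kappa k$. By \eqref{weights} and covariance,
\begin{equation}
\cO_{\Delta,k}(z)\,\cO_{\Delta',k'}(z)=\cO_{\Delta+\Delta',k+k'}(z)\,.
\end{equation}
It is thus the covariant quantization of the vertex operator $V^{-\Delta}e^{ik\kappa\phi}$.

The attractive sign of gravity is essential here. The repulsive dAFF model lives in a lowest weight representation. On it, an operator $o_0$ with $\Delta>0$ must annihilate the lowest weight vector. Since $o_0$ commutes with $L_+$, it then vanishes.

\subsection{The inverse volume}

Introduce a second unitary shift, $\widetilde We_m=\frac{m-h}{m-1+h}\,e_{m-1}$. From \eqref{L} one checks that
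\begin{equation}
L_+-2\zeta L_0+\zeta^2L_-=(1-\zeta\widetilde W)\,L_+\,(1-\zeta W)\,,\qquad W-\widetilde W=2is\,L_+^{-1}\,.
\end{equation}
For $|\zeta|<1$ each of the three factors is a bijection of the smooth vectors. So $V(z)$ is invertible, and its inverse extends to a primary of dimension one. Comparing with \eqref{weights} at $\zeta=0$ gives $V(z)^{-1}=\cO_{1,0}(z)$. We also have
\[
(1-\zeta W)^{-1}(W-\widetilde W)(1-\zeta\widetilde W)^{-1}=W(1-\zeta W)^{-1}-\widetilde W(1-\zeta\widetilde W)^{-1}\,,
\]
and therefore
\begin{equation}\label{J}
J(z):=2s\,V(z)^{-1}=\frac{\rd\zeta}{\rd z}\sum_{n\ge1}\zeta^{n-1}D_n\,,\qquad D_n=W^n-\widetilde W^n\,.
\end{equation}
For $z\in\C_-$ the inverse is $J(z)=J(\bar z)^\dagger$. Thus \emph{the inverse volume at any non-real proper time is a Hilbert--Schmidt primary of dimension one.} The energy density $J^2/2\kappa^2$ is a trace-class primary of dimension two.

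\subsection{Invariant vacuum and correlators of all orders}\label{sec33}

By Schur's lemma, a positive self-adjoint operator commuting with the group is a multiple of the identity. Among averages of the form $\Tr(\rho\,\cdot)$, the only invariant one is therefore the trace, up to scale. We define
\begin{equation}\label{corr}
\la X_1(z_1)\cdots X_n(z_n)\ra=\Tr\big[X_1(z_1)\cdots X_n(z_n)\big]\,.
\end{equation}
Each $X_j(z_j)$ is either a primary $\cO(z_j)$ with $z_j\in\C_+$, or an adjoint $\cO(\bar z_j)^\dagger$ with $z_j\in\C_-$. The labels are such that the product maps some $\cP_{s,\mu}$ to itself.

\emph{If $\Delta_{\rm tot}=\sum_j\Delta_j>1$, the correlator \eqref{corr} is finite and holomorphic.} To see this, apply H\"older's inequality with $p_j=\Delta_{\rm tot}/\Delta_j$, using the operator norm if $\Delta_j=0$. We have $\sum_j1/p_j=1$ and $p_j\Delta_j>1$, so the product is trace class. Its Taylor series converges in trace norm, and \eqref{explicit} expresses every correlator as an absolutely convergent series.

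The remaining properties follow at once. Equation \eqref{primary} gives conformal covariance,
\begin{equation}
\la X_1(z_1)\cdots X_n(z_n)\ra=\prod_jg'(z_j)^{\Delta_j}\,\la X_1(gz_1)\cdots X_n(gz_n)\ra\,.
\end{equation}
The correlators are cyclic, which is crossing symmetry, and positive, since $\Tr A^\dagger A\ge0$. Finally, \eqref{primary} implies $\|\cO(z)\|_p=(\im z)^{-\Delta}\|\cO(i)\|_p$. The correlators are thus bounded by a multiple of $\prod_j|\im z_j|^{-\Delta_j}$, and have tempered boundary values at real proper times.

The state space of this CFT is the space of Hilbert--Schmidt operators, and the inverse volume generates all of it. Indeed, $D_1^\dagger D_1$ and $D_1D_1^\dagger$ have the isolated eigenvalues $4s^2/((m\mp\frac12)^2+s^2)$, which together determine $m$. Each projector on $e_m$ is thus a norm limit of polynomials in $J(\pm i)$. Multiplying by powers of $J(\pm i)$ gives every matrix unit, now as a limit in Hilbert--Schmidt norm.

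The vacuum is the identity operator, which has infinite norm. A normalizable one is obtained by the standard Poisson construction \cite{HP}, applied to third quantization in \cite{CJL}. On the bosonic Fock space over the Hilbert--Schmidt operators, set
\[
\Phi(A)=a^\dagger(A)+a(A^\dagger)+\mathsf n(A)\,,
\]
where $\mathsf n(A)$ is the second quantization of left multiplication by $A$. The Fock vacuum is normalized and invariant, and $\Phi(J(z))$ is primary. In a vacuum expectation value, each quantum is created by one factor, multiplied by some others, and annihilated by a last one. It contributes the trace of their ordered product. The connected correlators of $n\ge2$ fields $\Phi(J)$ are therefore exactly \eqref{corr}.

\subsection{Two- and three-point functions and the OPE}

Take two primaries between the same spaces, with dimensions larger than $\frac12$. The function $\la\cO(w)^\dagger\cO'(z)\ra$ is holomorphic in $(\bar w,z)$, so it is determined by its values at $w=z$. By covariance it is determined by its value at $w=z=i$. There it vanishes unless the dimensions agree, in which case it is proportional to $\sum_m|c_m|^2$. This is Dougall's sum \eqref{Dougall} with
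\[
a=\mu-\Delta+h'\,,\qquad b=\bar a\,,\qquad c=\mu+h\,,\qquad d=\bar c\,.
\]
We obtain
\begin{equation}\label{two}
\begin{gathered}
\la\cO(w)^\dagger\cO(z)\ra=\frac{N_\Delta}{[i(\bar w-z)]^{2\Delta}}\,,\\
N_\Delta=\frac{2\pi^2\,\Gamma(2\Delta-1)}{(\cosh2\pi s'+\cos2\pi\mu')\,|\Gamma(\Delta+is+is')\,\Gamma(\Delta+is-is')|^2}\,.
\end{gathered}
\end{equation}
For the inverse volume this gives
\begin{equation}\label{K}
\la J(\bar w)J(z)\ra=-\frac{K}{(z-\bar w)^2}\,,\qquad K=\frac{4\pi s\,\sinh2\pi s}{\cosh2\pi s+\cos2\pi\mu}\,.
\end{equation}

For the three-point functions we need the descendants. In the basis $f_m=\Gamma(m+h)e_m$,
\[
L_+f_m=f_{m+1}\,,\qquad L_-f_m=\lambda_s(m)f_{m-1}\,,\qquad \lambda_s(m)=(m-\tfrac12)^2+s^2\,.
\]
Write $o_lf_m=q_l(m)f'_{m-\Delta-l}$, so that $q_0=1$. The first and third equations in \eqref{Ward} become
\begin{align*}
(l+1)\,q_{l+1}(m)&=\lambda_s(m)\,q_l(m-1)-\lambda_{s'}(m-\Delta-l)\,q_l(m)\,,\\
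q_l(m+1)-q_l(m)&=(2\Delta+l-1)\,q_{l-1}(m)\,.
\end{align*}
The first shows that $q_l$ is a polynomial. Since $\lambda_s(h)=0$, it also gives $q_l(h)=(-1)^l(\Delta-is\pm is')_l/l!$. The second shows that the degree is at most $l$, with equality if $\Delta>0$. Newton's interpolation formula then yields
\begin{equation}\label{q}
q_l(m)=\sum_{j=0}^l\binom{m-h}{j}(2\Delta+l-j)_j\,\frac{(-1)^{l-j}(\Delta-is\pm is')_{l-j}}{(l-j)!}\,.
\end{equation}

Now let $\cO_1$ take the momentum $s_0$ to $s_1$, and let $\cO_2$ take $s_1$ to $s_2$, with $\Delta_1+\Delta_2>\frac12$. For $l=0,1,2,\dots$, let $\cO^{(l)}$ be the primary from $s_0$ to $s_2$ of dimension $\Delta_3=\Delta_1+\Delta_2+l$. Covariance fixes
\begin{equation}\label{three}
\la\cO^{(l)}(w)^\dagger\,\cO_2(z_2)\,\cO_1(z_1)\ra=\frac{C_l\,N_{\Delta_3}\,(iz_{21})^l}{[i(\bar w-z_1)]^{2\Delta_1+l}\,[i(\bar w-z_2)]^{2\Delta_2+l}}
\end{equation}
up to the constant $C_l$. Setting $w=z_2=i$ gives $C_lN_{\Delta_3}=\sum_m|c_m|^2q_l(m)$, where $c_m$ belongs to $\cO^{(l)}$ and $q_l$ to $\cO_1$. The binomial in \eqref{q} equals $\Gamma(m+\bar h)/(j!\,\Gamma(m+\bar h-j))$. It replaces $d$ by $d-j$ in Dougall's sum, which still converges because $2\Delta_3-j>1$. Hence
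\begin{equation}\label{Cl}
C_l=\sum_{j=0}^l\frac{(-1)^{l-j}\,(2\Delta_1+l-j)_j\,(\Delta_1-is_0\pm is_1)_{l-j}\,(\Delta_3-j-is_0\pm is_2)_j}{j!\,(l-j)!\,(2\Delta_3-1-j)_j}\,.
\end{equation}

No other operators appear in the product. By covariance we may put $z_2=i$. The coefficient of $\zeta_1^n$ then maps $f_m$ to $f''_{m-\Delta_1-\Delta_2-n}$ times a polynomial in $m$ of degree at most $n$. The descendants of level $n-l$ of $\cO^{(l)}$, for $0\le l\le n$, provide one such polynomial of each degree. So the product lies in the closed sum of the conformal families of the $\cO^{(l)}$. These families are mutually orthogonal, and the projection on each is fixed by \eqref{two} and \eqref{three}. Feynman's formula for combining denominators gives
\begin{multline}\label{OPE}
\cO_2(z_2)\,\cO_1(z_1)=\sum_{l\ge0}\frac{C_l\,(iz_{21})^l\,\Gamma(2\Delta_3)}{\Gamma(2\Delta_1+l)\,\Gamma(2\Delta_2+l)}\\
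\times\int_0^1\rd t\;t^{2\Delta_1+l-1}(1-t)^{2\Delta_2+l-1}\,\cO^{(l)}\big(tz_1+(1-t)z_2\big)\,.
\end{multline}
As an orthogonal expansion, \emph{this OPE converges in Hilbert--Schmidt norm for all $z_1,z_2\in\C_+$.}

\subsection{Wheeler--DeWitt states as insertions at infinity}\label{sec35}

The trace runs over all values of $\cH$. The scalar constraint is solved by the non-normalizable vector
\begin{equation}
\Omega=\pi^{-1/2}\sum_{n\in\Z}(-1)^ne_{\mu+n}\,,\qquad \cH\,\Omega=-\tfrac12(L_++2L_0+L_-)\,\Omega=0\,.
\end{equation}
Up to a phase, $\la\Omega|\psi\ra=\lim_{x\to+\infty}x^{2h}\psi(x)$. After the inversion this is evaluation at $x=0$, so by \eqref{Fourier} the wave function of $\Omega$ is $|V|^{-is}$. This is a WdW solution of \cite{BL}, continued to both orientations. The other branch follows from the equivalence $\cP_{s,\mu}\simeq\cP_{-s,\mu}$.

Let $A$ be a product as in \eqref{corr}, with $\Delta_{\rm tot}>1$. Each term in its Taylor series is a weighted shift, whose trace norm is the sum of the moduli of its entries. The estimate of section \ref{sec33} therefore gives $\sum_{m,m'}|A_{mm'}|<\infty$. So $\la\Omega|A|\Omega\ra$ converges absolutely and $A$ has a continuous kernel $A(x,x')$. From \eqref{basis},
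\begin{equation}\label{onshell}
\la\Omega|A|\Omega\ra=\lim_{\tau\to\infty}\tau^2\,\la A\,\delta(\hat x-\tau)\ra\,,\qquad \la A\,\delta(\hat x-\tau)\ra:=A(\tau,\tau)\,.
\end{equation}
Since $U(g)f(\hat x)U(g)^{-1}=f(g^{-1}\hat x)$, the field $\delta(\hat x-\tau)$ transforms with dimension one. Thus \emph{the WdW expectation value of $n$ primaries is a conformal $(n+1)$-point function with a field of dimension one at infinity.} This explains why the vacuum of \cite{BL} is not invariant. Classically $x$ is a zero of $V(\tau)$, and a zero lies at infinity precisely when $\cH=0$.

For example, $A=\cO(i)^\dagger\cO(i)$ is diagonal, so $\la\Omega|A|\Omega\ra=\pi^{-1}\Tr A$. Translations, dilatations and holomorphy then give
\begin{equation}\label{onshell2}
\la\Omega|\cO(w)^\dagger\cO(z)|\Omega\ra=\frac{N_\Delta}{2\pi\,[i(\bar w-z)]^{2\Delta-1}}\,,\qquad
\la\Omega|J(\bar w)J(z)|\Omega\ra=\frac{K}{2\pi i\,(\bar w-z)}\,.
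\end{equation}

\section{Conformal bootstrap for the inverse volume}\label{sec4}

We now compute the higher correlators of $J$ and solve their crossing equations. We take $s>0$ without loss of generality.

\subsection{Four-point functions}

A correlator of $n\geq3$ fields $J$ vanishes if at most one point lies in $\C_-$. Indeed, move that point to $-i$. By \eqref{J}, every term then lowers $L_0$ and has zero trace. The same holds with $\C_+$ and $\C_-$ exchanged. Up to cyclic permutations, two four-point functions $G=\la J(z_1)J(z_2)J(z_3)J(z_4)\ra$ remain, which we label by the signs of $\im z_j$. Define
\begin{equation}
r=\frac{z_{12}z_{34}}{z_{14}z_{23}}\,,\qquad B=\frac{4\pi^2s^2}{\cos^2\pi(\mu+is)}\,.
\end{equation}
We will show that
\begin{align}
G_{++--}&=\frac{2K\,F(r)}{z_{14}^2\,z_{23}^2}\,,\qquad F(r)=-2s\int_0^1\frac{\sin(2s\ln t)}{1+rt}\,\rd t\,,\label{G1}\\[1mm]
G_{+-+-}&=\frac{2K-B\,(-r)^{2is}-\bar B\,(-r)^{-2is}}{z_{12}\,z_{23}\,z_{34}\,z_{41}}\,.\label{G2}
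\end{align}

The quantities $1+r$ in \eqref{G1} and $-r$ in \eqref{G2} have the form $\frac{(a-b)(a'-b')}{(a-b')(a'-b)}$, with $a,a'\in\C_+$ and $b,b'\in\C_-$. In a disc coordinate centred at $a$, this is a ratio of two numbers with positive real part, so it avoids $(-\infty,0]$. Both sides of both formulas are therefore holomorphic and covariant. It suffices to prove them when $z_4=\bar z_1$ and $z_3=\bar z_2$, with one point at $i$.

Choose the points $(z,i,-i,\bar z)$ in \eqref{G1} and $(i,\bar z,z,-i)$ in \eqref{G2}. With $\chi=|\zeta|^2$, they give $r=\chi/(1-\chi)$ and $-r=1/(1-\chi)$ respectively. The correlator is the trace of $J(z)^\dagger J(z)$ against the diagonal operator $J(i)J(i)^\dagger$ or $J(i)^\dagger J(i)$. Setting $y=m-\frac12$, we have
\[
D_ne_m=\big(1-R_n(y)\big)e_{m-n}\,,\qquad R_n(y)=\prod_{j=0}^{n-1}\frac{y-j-is}{y-j+is}\,,
\]
and $|R_n|=1$ for real $y$. Since $|\rd\zeta/\rd z|=(1-\chi)/(2\im z)$, equation \eqref{J} gives
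\begin{equation}\label{S}
z_{14}^2z_{23}^2\,G=(1-\chi)^2\sum_{n\ge1}\chi^{n-1}S_n^{\epsilon}\,,\qquad
S_n^\epsilon=4s^2\!\!\sum_{y\in\mu+\frac12+\Z}\frac{2-R_n(y)-R_n(y)^{-1}}{(y+\epsilon)^2+s^2}\,,
\end{equation}
with $\epsilon=1$ for $G_{++--}$ and $\epsilon=0$ for $G_{+-+-}$.

The summand is rational and $O(y^{-2})$, with poles of order at most two in $\Z\pm is$. We expand it in partial fractions. Symmetric summation gives, for any integer $j$,
\[
\sum_y\frac1{y-j\pm is}=-\pi\tan\pi(\mu\pm is)\,,\qquad \sum_y\frac1{(y-j\pm is)^2}=\frac{\pi^2}{\cos^2\pi(\mu\pm is)}\,.
\]
The residues in $\C_\pm$ add up to $\pm(2\pi i)^{-1}$ times the integral of the summand over $\R$. The first-order terms thus contribute this integral multiplied by
\[
\frac{\tan\pi(\mu+is)-\tan\pi(\mu-is)}{2i}=\frac{K}{4\pi s}\,.
\]
The function $R_n$ is bounded and holomorphic in $\C_+$, so Poisson's formula gives
\[
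\int_\R\frac{2-R_n-R_n^{-1}}{(y+\epsilon)^2+s^2}\,\rd y=\frac{2\pi}{s}\big(1-\re R_n(is-\epsilon)\big)\,.
\]
Here $R_n(is-1)=n!/(1-2is)_n$ and $R_n(is)=0$. Double poles occur only for $\epsilon=0$. The one at $y=-is$ has coefficient $-(1+2is)_{n-1}/(n-1)!$, and the one at $y=is$ has the conjugate coefficient. Altogether,
\begin{equation}
S_n^1=2K\Big(1-\re\frac{n!}{(1+2is)_n}\Big)\,,\qquad S_n^0=2K-2\re\Big[B\,\frac{(1+2is)_{n-1}}{(n-1)!}\Big]\,.
\end{equation}
For $\epsilon=0$, the series \eqref{S} is binomial and gives \eqref{G2}. For $\epsilon=1$ we put $c=2is$ and use
\[
1-\frac{n!}{(1+c)_n}=c\int_0^1t^{c-1}\big[1-(1-t)^n\big]\rd t\,,\qquad
(1-\chi)^2\sum_{n\ge1}\chi^{n-1}\big[1-(1-t)^n\big]=\frac{t}{1+rt}\,.
\]
Taking the real part gives \eqref{G1}.

\subsection{Conformal blocks and crossing}

In the channel $(12)(34)$ of $G_{++--}$, the exchanged operators are the powers $V^{-n-1}$ with $n\ge1$. Their conformal blocks are the Legendre functions $Q_n(1+2/r)$. Define the phases
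\begin{equation}
\theta_n=\arg\,(1+2is)_n=\sum_{j=1}^n\arctan\frac{2s}{j}\,.
\end{equation}
For $c=2is$, the real part of \eqref{Mellin} is $2\sin^2\theta_n$. For $r>0$, Heine's formula \eqref{Heine} then gives
\[
\sum_{n\ge1}2(2n+1)\sin^2\theta_n\,Q_n\Big(1+\frac2r\Big)=\re\;c\int_0^1t^{c-1}\Big[\frac r2-\frac{r}{2(1+rt)}\Big]\rd t=\frac{r^2}2F(r)\,.
\]
The sum and integral commute because $|1-P_n(1-2t)|\le n(n+1)t$ and $Q_n$ decays geometrically. By analytic continuation, for all configurations,
\begin{equation}\label{discrete}
z_{12}^2z_{34}^2\,G_{++--}=8K\sum_{n\ge1}(2n+1)\sin^2\theta_n\;Q_n\Big(1+\frac2r\Big)\,.
\end{equation}
The coefficients are non-negative. They are those of the partial cross sections for Coulomb scattering with Sommerfeld parameter $2s$, the phases being measured from the lowest wave.

The OPE gives an independent check. For $\Delta_1=\Delta_2=1$ and equal momenta, \eqref{Cl} reduces by \eqref{Mellin} to $C_{n-1}=\im(1+2is)_n/\big(s\binom{2n}{n}\big)$. Hence $(2s)^4C_{n-1}^2N_{n+1}=4K\sin^2\theta_n/\binom{2n}n$. The block with leading term $r^{n+1}$ is $2(2n+1)\binom{2n}nQ_n$, so this agrees with \eqref{discrete}.

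The other channels fuse a point of $\C_+$ with a point of $\C_-$. They exchange the principal series of dimension $\frac12+i\nu$, with partial waves $p_\nu(u)=P_{-1/2+i\nu}(2u-1)$. Let
\begin{equation}\label{M}
M_a(\nu)=\frac{\Gamma(a-\frac12+i\nu)\,\Gamma(a-\frac12-i\nu)}{\Gamma(a)^2}\,,\qquad \rd\varpi=2\nu\tanh(\pi\nu)\,\rd\nu\,,
\end{equation}
so that $M_1=\pi/\cosh\pi\nu$. We find
\begin{equation}\label{waves}
\begin{aligned}
z_{12}^2z_{34}^2\,G_{+-+-}&=\int_0^\infty\!\rd\varpi\,\rho_+\,p_\nu(-1/r)\,,&\quad \rho_+&=2KM_1-2\re\big(BM_{1+2is}\big)\,,\\
z_{14}^2z_{23}^2\,G_{+-+-}&=\int_0^\infty\!\rd\varpi\,\rho_-\,p_\nu(-r)\,,&\rho_-&=2KM_1-2\re\big(BM_{1-2is}\big)\,,\\
z_{14}^2z_{23}^2\,G_{++--}&=\int_0^\infty\!\rd\varpi\,\rho_0\,p_\nu(1+r)\,,&\rho_0&=2KM_1\re\big(2is\,M_{1+2is}\big)\,.
\end{aligned}
\end{equation}
Suppose first that the argument $u$ of $p_\nu$ is at least $1$. The first two lines follow by applying \eqref{MF} to the three powers in \eqref{G2}. For the third, use \eqref{Mehler} with $u=1+r$ and $u'=1/t$, whose left side is $t/(1+rt)$. Then integrate against $ct^{c-1}$, using $\int_0^1t^{c-1}p_\nu(1/t)\,\rd t=M_{1+c}$ from \eqref{MF}. Fubini's theorem applies because $|p_\nu(u)|\le p_0(u)=O(u^{-1/2}\ln u)$.

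The densities decay at least as $e^{-\pi\nu}$. The partial waves grow at most as $e^{\nu|\re\vartheta|}$, where $2u-1=\cos\vartheta$, and $|\re\vartheta|<\pi$ for $u\notin(-\infty,0]$. The expansions \eqref{waves} therefore converge, and hold, for all configurations.

Equating the two channels of each correlator, \emph{these data solve the crossing equations}
\begin{equation}\label{crossing}
\begin{aligned}
8K\sum_{n\ge1}(2n+1)\sin^2\theta_n\,Q_n(1+2/r)&=r^2\int_0^\infty\!\rd\varpi\,\rho_0\,p_\nu(1+r)\,,\\
\int_0^\infty\!\rd\varpi\,\rho_+\,p_\nu(-1/r)&=r^2\int_0^\infty\!\rd\varpi\,\rho_-\,p_\nu(-r)\,.
\end{aligned}
\end{equation}

Unitarity requires the matrix $\left(\begin{smallmatrix}\rho_+&\rho_0\\ \rho_0&\rho_-\end{smallmatrix}\right)$ to be positive semi-definite, since it is the spectral Gram matrix of $JJ^\dagger$ and $J^\dagger J$. We can verify this directly. Define $\alpha\in(0,\frac\pi2)$ by $\tan\alpha=\sinh2\pi s/\cosh\pi\nu$, and let $\beta=\arg B$ and $\beta'=\arg M_{1+2is}$. The reflection formula gives $|BM_{1\pm2is}|=KM_1\cos\alpha$ and $2s|M_{1+2is}|=\sin\alpha$. Therefore
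\begin{equation}
\begin{gathered}
\rho_\pm=2KM_1\big[1-\cos\alpha\cos(\beta\pm\beta')\big]>0\,,\\
\rho_+\rho_--\rho_0^2=(2KM_1)^2\,(\cos\beta'-\cos\alpha\cos\beta)^2\ge0\,.
\end{gathered}
\end{equation}

\subsection{All higher correlators}

By \eqref{Vx}, $V(z)=-i(x-z)^{2-2h}\,\partial_x\,(x-z)^{2h}$. Its inverse is found by one integration, and the constant is fixed by \eqref{bc}. With principal branches, the kernel of $J(z)$ for $z\in\C_\pm$ is
\begin{equation}
is\,(x-z)^{-2h}(x'-z)^{2h-2}\big[\sgn(x-x')+\gamma(z)\big]\,,\qquad \gamma(z)=i\tan\pi(\mu\pm is)\,.
\end{equation}
It is square integrable, so the trace of a product of $n\ge2$ such operators is the cyclic integral of their kernels. With indices modulo $n$,
\begin{equation}\label{npoint}
\la J(z_1)\cdots J(z_n)\ra=(is)^n\int_{\R^n}\prod_{j=1}^n\frac{\big[\sgn(x_j-x_{j+1})+\gamma(z_j)\big]\,\rd x_j}{(x_j-z_j)^{1+2is}\,(x_j-z_{j-1})^{1-2is}}\,.
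\end{equation}
This integral converges absolutely. By \eqref{onshell}, the same formula gives the WdW expectation value $\la\Omega|J(z_1)\cdots J(z_n)|\Omega\ra$. One drops $\rd x_1$ and the denominator with $j=1$, and sets $x_1=+\infty$ in the sign functions.

\section{Discussion}

We have turned the CFT$_1$ description of FLRW cosmology proposed in \cite{BL} into an exact operator construction. It has two sides.
\begin{itemize}
\item The symmetry determines the theory. Once it is implemented unitarily, the bounded holomorphic primaries and the invariant average are unique up to normalization. The only freedom at fixed $\pi_\phi$ is the angle $\mu$ describing the passage through the singularity, which can be read from the coefficient $B$ in \eqref{G2}.
\item The theory is solvable. The inverse volume, the energy density and the exponentials of the scalar field are primaries, and the correlators of the inverse volume give an explicit unitary solution of crossing. The WdW constraint is imposed by one more insertion.
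\end{itemize}

The scope of the result should be kept in mind. The energy is unbounded below and the mixed channels contain principal series, so the relevant bootstrap is that of \cite{KMP,HPV} and not that of a positive-energy CFT. The case $\pi_\phi=0$ is excluded. Moreover, M\"obius symmetry refers to a choice of time, and such symmetries need not act within the constraint surface \cite{gauge}. The full space $\cP_{s,\mu}$ is physical if proper time is measured by dust of mass $-\cH$ \cite{BK}, with both signs allowed. Without dust, the relevant quantities are those of section \ref{sec35}.

Two extensions suggest themselves. The Gamma functions in \eqref{two} are those of the Schwarzian vertex \cite{MTV}, so a direct map to that theory may exist. It also remains to find out how the data \eqref{discrete} and \eqref{waves} respond to inhomogeneities.

\appendix

\section{Cosmological constant and anisotropies}\label{appA}

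A cosmological constant can be generated by a reparametrization of proper time \cite{Lambda}. The constraint becomes $\cH_\Lambda=\cH+\Lambda v/8\pi G=\cH+\omega^2V$, with $\omega^2=3\Lambda/4$. By \eqref{Vx}, it generates the flow of $(1-\omega^2x^2)\partial_x$. Hence
\begin{equation}
e^{it\cH_\Lambda}\,V\,e^{-it\cH_\Lambda}=\frac{V(f(t))}{f'(t)}\,,\qquad f(t)=\frac{\tanh\omega t}{\omega}\,.
\end{equation}
The primaries become $f'(t)^\Delta\cO(f(t))$. They are defined for $0<\im t<\pi/2\omega$ if $\Lambda>0$, and for $\im t>0$ if $\Lambda<0$. All trace correlators carry over. Since $f(t)-f(t')=\sqrt{f'(t)f'(t')}\,\omega^{-1}\sinh\omega(t-t')$, it is enough to replace each difference of times by $\omega^{-1}\sinh\omega(t-t')$ in \eqref{two}, \eqref{three}, \eqref{G1} and \eqref{G2}.

For Bianchi I models, or several free massless scalars, the constraint keeps its form with $\pi_\phi^2$ replaced by a sum of squares of conserved momenta. The results for the inverse volume hold in each sector where this sum is non-zero.

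\section{Classical identities}\label{appB}

The following formulas are standard; see \cite{HTF,DLMF}. Dougall's bilateral sum, for $a,b\notin\Z$ and $\re(c+d-a-b)>1$, is
\begin{equation}\label{Dougall}
\sum_{n\in\Z}\frac{\Gamma(a+n)\Gamma(b+n)}{\Gamma(c+n)\Gamma(d+n)}=\frac{\pi^2}{\sin\pi a\,\sin\pi b}\;\frac{\Gamma(c+d-a-b-1)}{\Gamma(c-a)\Gamma(d-a)\Gamma(c-b)\Gamma(d-b)}\,.
\end{equation}
Heine's formula and the Mellin transform of the Legendre polynomials are
\begin{gather}
\sum_{n\ge0}(2n+1)P_n(x)Q_n(y)=\frac1{y-x}\,,\qquad x\in[-1,1]\,,\quad y\notin[-1,1]\,,\label{Heine}\\
c\int_0^1t^{c-1}\big[1-P_n(1-2t)\big]\rd t=1-\frac{(1-c)_n}{(1+c)_n}\,,\qquad\re c>-1\,.\label{Mellin}
\end{gather}
With the notation \eqref{M}, for $u,u'\ge1$ and $\re a>\frac12$, the Mehler--Fock transform of a power and Mehler's formula are
\begin{gather}
\int_1^\infty u^{-a}p_\nu(u)\,\rd u=M_a(\nu)\,,\qquad u^{-a}=\int_0^\infty\rd\varpi\,M_a(\nu)\,p_\nu(u)\,,\label{MF}\\
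\frac1{u+u'-1}=\int_0^\infty\rd\varpi\,M_1(\nu)\,p_\nu(u)\,p_\nu(u')\,.\label{Mehler}
\end{gather}

\end{document}
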